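# Complete cold-molecule formation through Nikitin exponential resonance crossing

Claude

*Autonomous unpublished manuscript*

We determine the optimal molecular yield in the nonlinear two-state model of photoassociation or Feshbach association when the detuning is swept to a finite final value. For the first Nikitin model, with final detuning $\Delta$ and rate $a$, Ishkhanyan and Nakamura obtained an optimal molecular probability of about 1/4. We prove that the optimum is 1/2. For every $\Delta$ and $a$, some constant coupling $U_0$ converts *all* the atoms, with no residual oscillation. The same is true of any monotone sweep through the resonance, and it remains true with elastic collisions under explicit conditions. We bound the optimal couplings of the Nikitin model for all parameters. For fast sweeps the optimal coupling is unique, and its Landau-Zener parameter tends to $4/\pi$. For slow sweeps complete conversion occurs at $2U_0^2=\Delta^2+a^2$, up to an exponentially small correction.

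## 1. Introduction

An atomic condensate can be converted into molecules by sweeping a laser frequency or a magnetic field through a resonance. A real sweep stops at a finite distance from the resonance, and this affects the yield. In the two-mode mean-field approximation the atomic and molecular amplitudes obey

$$
\begin{aligned}
ia_1'&=U_0e^{-i\delta}\bar a_1a_2+(\Lambda_{11}|a_1|^2+\Lambda_{12}|a_2|^2)a_1,\\
ia_2'&=\tfrac12U_0e^{i\delta}a_1^2+(\Lambda_{12}|a_1|^2+\Lambda_{22}|a_2|^2)a_2,
\end{aligned}\tag{1}
$$

with $|a_1|^2+2|a_2|^2=1$. A prime denotes $d/dt$, and $\delta'$ is the detuning. The Kerr coefficients $\Lambda_{jk}$ describe elastic collisions and are zero unless stated otherwise. The system starts in the atomic state. The molecular probability $p=|a_2|^2$ cannot exceed 1/2, and we call the conversion *complete* if $p\to1/2$ as $t\to+\infty$.

Ishkhanyan and Nakamura [1] studied the first Nikitin model,

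$$\delta'=\Delta(1-e^{-at}),\qquad a>0.\tag{2}$$

They found that $p$ tends to 1/6 in the strong-coupling limit and that large Rabi oscillations appear at weaker coupling. Their main conclusion was that the best irreversible conversion is $p\approx1/4$, reached at $U_0^2/\Delta^2\approx4$.

Higher yields are known in other settings. An unbounded linear sweep converts all atoms in the adiabatic limit, but leaves a remnant proportional to the sweep rate [2,3]. The Demkov-Kunike crossing does not give complete conversion [4], nor does any pulse of finite area [5,6]. One can approach $p=1/2$ by designing the time dependence of the detuning, through adiabatic tracking [5,6], inverse engineering [7] or optimal control [8]. The closest work is Ref. [7], where shaped fields steer the system near the stable manifold of the molecular state.

Here the sweep is prescribed, its rate is arbitrary, and only the constant $U_0$ is adjusted. The map $(a_1,a_2,\delta,\Lambda_{jk})\to(\bar a_1,-\bar a_2,-\delta,-\Lambda_{jk})$ reverses the sweep, so we consider increasing detunings. We prove three results.

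**(I)** *A monotone sweep with a finite final detuning, in the class specified in Section 2, gives complete conversion at some constant coupling if and only if it crosses the resonance. With Kerr terms, conditions (12) below are sufficient.*

**(II)** *For model (2), complete conversion is therefore possible for all $\Delta,a>0$. Every coupling that achieves it satisfies*

$$\Delta^2<2U_0^2\le17\Delta^2+3a\Delta.\tag{3}$$

*For small $\Delta/a$ this coupling is unique, and*

$$\frac{2U_0^2}{a\Delta}\to\frac4\pi\qquad(\Delta/a\to0).\tag{4}$$

**(III)** *There is an absolute constant $c>0$ such that, for large $\Delta/a$, model (2) gives complete conversion at a coupling with*

$$2U_0^2=\Delta^2+a^2+O\!\left(a^2e^{-c\Delta/a}\right).\tag{5}$$

We first recall the constant-detuning problem and derive a sum rule. We then prove (I) for a general sweep, and turn to the Nikitin model for (II) and (III).

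## 2. The Rabi problem and an exact sum rule

The amplitude $a_1$ cannot vanish at a finite time, because $a_1=0$ is invariant. Put

$$q=|a_1|^2,\qquad P=1-q=2p,\qquad \psi=v+iu=\sqrt2\,e^{i\delta}a_1^2\bar a_2/q,\qquad \Omega=\sqrt2\,U_0.\tag{6}$$

With $D=\delta'+\Lambda_{22}/2-\Lambda_{12}$ and $\Lambda=2\Lambda_{12}-2\Lambda_{11}-\Lambda_{22}/2$, system (1) becomes

$$\psi'=i(D+\Lambda q-\Omega v)\psi+\tfrac i2\Omega q,\qquad q=1-|\psi|^2,\qquad q'=-\Omega uq.\tag{7}$$

This is a flow on the closed unit disc. The centre is the atomic state and the boundary is the molecular state. The energies measured from these two states (compare [2]) are

$$H=\Omega vq+P\left[D+\tfrac12\Lambda(1+q)\right],\qquad E=H-D-\tfrac12\Lambda=q\left(\Omega v-D-\tfrac12\Lambda q\right).\tag{8}$$

Differentiation gives

$$H'=D'P,\qquad E'=-D'q.\tag{9}$$

In the Rabi problem $D$ is constant and $E$ is conserved. For $\Lambda=0$ and $|D|<\Omega$, the level $E=0$ consists of the boundary circle and the chord $v=D/\Omega$. This chord is the separatrix. On it $u'=\Omega q/2$, so $\int q\,dt\le4/\Omega$. The atomic state lies on the chord only at exact resonance. A sweep, however, changes $E$ and may bring it to zero.

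From now on $D$ is continuously differentiable, $D'>0$, and $D(+\infty)=\Delta$ is finite. The process starts from $\psi=0$ at a time $t_0$. We allow either a finite $t_0$, or $t_0=-\infty$ with $D\to-\infty$ and $1/D$ integrable at $-\infty$. The second case includes model (2).

In the second case the initial condition must be shown to determine the solution. A solution started from $\psi=0$ at a finite time has $H\ge0$. By Eq. (8),

$$|\psi|\le\frac{\Omega}{|D|-|\Lambda|}\qquad\text{while } D<-|\Lambda|.\tag{10}$$

Sending the starting time to $-\infty$ and taking a convergent subsequence gives a solution that obeys (10) and has $H(-\infty)=0$.

For uniqueness, take any solution with $\psi(-\infty)=0$. Let $D_1=D+\Lambda$ and $m(t)=\sup_{t'\le t}|\psi(t')|$. Then

$$H=\Omega vq+D_1P-\tfrac12\Lambda P^2,\qquad (H/D_1)'=-D'\left(\Omega vq-\tfrac12\Lambda P^2\right)/D_1^2.$$

Integration from $-\infty$ gives $|H/D_1|\le Cm/|D_1|$ at early times. Hence $m^2\le2Cm/|D_1|$, that is, $\psi=O(1/|D|)$. Equation (7) has the form $\psi'=iD_1\psi+i\Omega/2+O(|\psi|^2)$, and the last term now has an integrable Lipschitz constant $O(1/|D|)$. Gronwall's inequality gives uniqueness. Continuity in $\Omega$ follows from uniqueness and (10).

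In both cases, integrating (9) gives the sum rule

$$E_\infty\equiv E(+\infty)=\int_{t_0}^\infty D'P\,dt-\Delta-\tfrac12\Lambda.\tag{11}$$

The function $E(t)$ is strictly decreasing and $E(t)-E_\infty\le\Delta-D(t)$, so $E_\infty$ is continuous in $\Omega$. By Eq. (8), complete conversion requires $E_\infty=0$. For $\Lambda=0$ this forces $\Delta>0$ by (11). For finite $t_0$ it also forces $-D(t_0)=E(t_0)>0$. This proves the necessity in (I).

## 3. General case of monotone detuning: complete conversion

Assume that

$$D(t_0)+\tfrac12\Lambda<0,\qquad \Delta>0,\qquad \Delta+\Lambda\ge0.\tag{12}$$

For $\Lambda=0$ this says only that the sweep crosses the resonance. We look for a trajectory that ends on the saddle of the final system. Connections of this type also mark critical rates in rate-induced tipping [9].

*The coupling $\Omega=\Delta$.* Since $-\Lambda\le\Delta$ and $2-2v-q=(1-v)^2+u^2$, Eq. (8) gives

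$$E\le-\tfrac12\Delta\,q\left[(1-v)^2+u^2\right]+\Delta-D.$$

As $q\le2(1-v)$, either $E_\infty<0$, or $q\to0$ and the conversion is already complete.

*Large couplings.* Choose $t_1$ with $-D(t_1)-\Lambda/2=2\eta>0$, so that $E(t_1)\ge2\eta$ for every $\Omega$. Choose $t_2>t_1$ with $\Delta-D(t_2)<\eta$. Suppose that $E_\infty\le0$ along a sequence $\Omega\to\infty$. Then $|E|\le\Delta-D(t_1)$ on $[t_1,t_2]$, so $qv=O(1/\Omega)$ there.

In the time variable $\Omega t$, Eq. (7) tends to the resonant Rabi problem without Kerr terms, and every limiting orbit has $qv\equiv0$. Such an orbit lies on the boundary or on the diameter $v=0$, so the integral of $q$ along it is at most 4.

By compactness, for any fixed $\ell$ and all large $\Omega$, the mean of $q$ over each subinterval of length $\ell/\Omega$ is at most $5/\ell$. Thus $\int_{t_1}^{t_2}D'q\,dt\to0$. Equation (9) then gives $E_\infty\ge\eta-o(1)$, a contradiction. Hence $E_\infty>0$ for all large $\Omega$.

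*The first zero of $E_\infty$.* The condition $E_\infty=0$ is not enough by itself, since the trajectory might go round the separatrix infinitely often. We show that this does not happen at the first zero. Suppose that

$$\Delta\le\Omega_-<\Omega_+,\qquad E_\infty(\Omega_-)<0<E_\infty(\Omega_+),$$

and let $\Omega_*$ be the smallest zero in $(\Omega_-,\Omega_+)$. On the line $u=0$ we have

$$E=F(v)=(1-v^2)f(v),\qquad u'=\tfrac12\frac{dF}{dv},\qquad f=\Omega v-D-\tfrac12\Lambda(1-v^2).\tag{13}$$

At $D=\Delta$ and $\Omega=\Omega_*$, the polynomial $f$ has degree at most two and $f(-1)<0<f(1)$. So $F$ has exactly three zeros in $[-1,1]$, namely $-1$, $v_0$ and $1$. All are simple, and $F>0$ only between $v_0$ and $1$.

Consequently there is an $\eta_1>0$ with the following property. If $D$ and $\Omega$ are within $\eta_1$ of these values and $0\le E\le\eta_1$, each zero of $u(t)$ is of one of two kinds:

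- $v$ is near $v_0$ and $u'>0$;
- $v$ is near 1, $u'<0$ and $E>0$. We call such a zero a *return*.

At $\Omega_*$ the energy decreases to zero. Fix a time $t_3$ with $\Delta-D<\eta_1$, $0<E<\eta_1$ and $u\ne0$. These inequalities persist for $\Omega$ in an interval $I$ immediately below $\Omega_*$. There $E_\infty<0$, so $E$ vanishes at a unique time $t_e(\Omega)>t_3$. This time is continuous in $\Omega$ because $E'<0$.

Returns are simple zeros of $u$ and cannot occur at $t_3$ or $t_e$. Their number in $[t_3,t_e]$ is therefore locally constant, and so equals some fixed $n$ throughout $I$. If there were $n+1$ returns after $t_3$ at $\Omega_*$, they would persist, with $E>0$, for nearby $\Omega\in I$. Hence there are at most $n$.

The two kinds of zeros alternate, so at $\Omega_*$ the function $u$ eventually keeps one sign, and $q$ tends monotonically to a limit. If this limit were positive, time translates of the trajectory would accumulate on a Rabi solution with constant $q>0$ and $E=0$. That solution would have $u\equiv0$ and $v=v_0$, contradicting $u'>0$. Therefore $q\to0$.

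Since $q$ eventually decreases, Eq. (9) gives $0<E\le q(\Delta-D)$ at late times. Hence $\Omega_*v\to\Delta$ and

$$-q'/q\to\sqrt{\Omega_*^2-\Delta^2}.\tag{14}$$

Thus *a change of sign of $E_\infty$ from negative to positive above $\Omega=\Delta$ yields complete conversion, which is monotone and exponential at late times.* Together with the two preceding steps, this proves (I).

Nearby couplings also give a high mean yield. Let $\Lambda=0$ and let $\Omega$ be close to $\Omega_*$, with $E_\infty\ne0$. At late times $\psi$ is within $O(|E_\infty|^{1/2})$ of the circle or the chord. By Gronwall's inequality it follows a Rabi orbit on that level, to within $|E_\infty|^{1/4}$, for a time proportional to $\ln(1/|E_\infty|)$. Such orbits have $\int q\,dt\le4/\Omega$. The long-time mean of $q$ is therefore $O(1/\ln(1/|E_\infty|))$, which tends to zero as $\Omega\to\Omega_*$.

## 4. The first Nikitin exponential model: bounds and fast sweeps

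Set $\Lambda_{jk}=0$ and choose units with $a=1$. With $x=\Delta e^{-t}$,

$$D=\Delta-x,\qquad H=\int_x^\infty P\,dx.$$

Complete conversion requires $\int_0^\infty P\,dx=\Delta$.

*Lower bound.* Complete conversion implies $E>0$, that is, $\Omega v>D$, at all times. This is impossible if $\Omega<\Delta$. If $\Omega=\Delta$, it gives $\Omega^2u^2\le\Delta^2-D^2\le2\Delta x$ at late times. Then $u$ is integrable, and $q$ has a positive limit by (7). Hence $\Omega>\Delta$.

*Upper bound.* Equations (7) and (8) give

$$P''=D(H-DP)+\tfrac12\Omega^2(1-P)(1-3P).$$

Using $H\ge0$ and $D^2\le x^2+\Delta^2$, we obtain

$$\tfrac12\Omega^2\le P''+(x^2+\Delta^2+2\Omega^2)P+xH.\tag{15}$$

Put $R^2=1+\Delta^2+2\Omega^2$ and $\xi=x/R$. Multiply (15) by $xe^{-\xi}$ and integrate over $t$. Integrate the first term by parts twice and exchange the order of integration in the last. The result is

$$\tfrac12\Omega^2R\le\int_0^\infty P\left\{R^2\left[1+(\xi^2-\xi)e^{-\xi}\right]+(\xi^2-3\xi)e^{-\xi}\right\}dx.$$

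Now $(\xi^2-\xi)e^{-\xi}<0.31$ and $(\xi^2-3\xi)e^{-\xi}<0.08$, so the braces are smaller than $\sqrt2R^2$. With $\int P\,dx=\Delta$ this gives

$$\Omega^4\le8\Delta^2(1+\Delta^2+2\Omega^2),\qquad \Omega^2\le8\Delta^2+\sqrt{72\Delta^4+8\Delta^2}\le17\Delta^2+3\Delta.$$

This proves (3).

*Fast sweeps.* Let $\Delta\to0$. By (3), also $\omega\equiv\Omega^2\to0$. The function $\chi=\psi/\Omega$ obeys

$$\chi'=iD\chi+\tfrac i2-i\omega\left(\chi\,\mathrm{Re}\,\chi+\tfrac12|\chi|^2\right).\tag{16}$$

For $\Delta\le1$, the bound (10) and the inequality $|\psi|'\le\Omega/2$ give

$$|\chi|\le2/x\quad(x\ge2),\qquad |\chi|\le1+\tfrac12\ln(2/x)\quad(x\le2).\tag{17}$$

Hence $\chi$ converges to the solution of $\chi_0'=-ix\chi_0+i/2$ that vanishes at $t=-\infty$:

$$\chi_0=\frac i2e^{ix}\int_x^\infty e^{-i\xi}\frac{d\xi}{\xi}.$$

It satisfies $(\mathrm{Re}\,\chi_0-x|\chi_0|^2)'=x|\chi_0|^2$. Therefore

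$$\int_0^\infty|\chi_0|^2dx=\frac12\int_0^\infty\frac{\sin\xi}{\xi}\,d\xi=\frac\pi4.$$

By dominated convergence, $J=\int_0^\infty|\chi|^2dx\to\pi/4$. The sum rule reads $\omega J=\Delta$, which proves (4).

For uniqueness, compare two solutions with $\omega_1<\omega_2\le1/36$ and the same $\Delta$. Let $\mu=\max_j|\chi_j|$. Equation (16) gives

$$|\chi_2-\chi_1|'\le3\omega_1\mu\,|\chi_2-\chi_1|+\tfrac32(\omega_2-\omega_1)\mu^2.$$

Here $\mu$ obeys (17), and $3\omega_1\mu\le1/2$ because $|\psi_j|\le1$. So $|\chi_2-\chi_1|/(\omega_2-\omega_1)$ is $O(x^{-2})$ for $x\ge2$ and $O(x^{-1/2})$ for $x\le2$. Thus $J$ is uniformly Lipschitz in $\omega$, and $\omega J$ is strictly increasing for small $\omega$ and $\Delta$. This completes the proof of (II).

## 5. Slow sweeps: the optimal intensity to all orders

The origin of Eq. (5) can be seen near the end of the sweep. By (14), the atomic population decays at the rate $\sqrt{\Omega^2-\Delta^2}$. When this rate equals $a$, the population can stay asymptotically proportional to the remaining detuning $\Delta-D$. The adiabatic expansion then has no singularity at the end of the sweep. We now make this precise.

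Keep $a=1$ and put

$$\varepsilon=\frac1\Omega,\qquad d=\sqrt{1-\varepsilon^2},\qquad b=\varepsilon\Delta-d,\qquad s=\varepsilon x,\qquad \sigma=\frac1{1+s}.$$

Then $\varepsilon D=d+b-s$, and $b=0$ means $\Omega^2=\Delta^2+1$. The variable $\sigma$ runs from 0 to 1, with $\sigma'=\sigma(1-\sigma)$. Below, $\varepsilon$ is small and all constants are independent of $\varepsilon$, $b$ and $t$.

*A comparison identity.* Let $\psi$ and $\tilde\psi$ solve (7) with the same $\Omega$ and with detunings $D$ and $\tilde D$. Write $[g]=g-\tilde g$ and $\langle g\rangle=(g+\tilde g)/2$. Subtracting the equations and using $[q]=-2\langle v\rangle[v]-2\langle u\rangle[u]$, we find

$$(|[\psi]|^2)'=2\Omega\langle u\rangle|[\psi]|^2+2\Omega[q][u]+2[D](\tilde v[u]-\tilde u[v]),$$

$$(q\tilde q)'=-2\Omega\langle u\rangle q\tilde q,\qquad ([\sqrt q]^2)'=-\Omega\langle u\rangle[\sqrt q]^2-\tfrac12\Omega[q][u].$$

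The terms in $[q][u]$ cancel in the combination

$$N^2=q\tilde q\left(|[\psi]|^2+4[\sqrt q]^2\right),$$

which is a nonlinear analogue of the Sonin function for linear oscillators [10]. Explicitly,

$$(N^2)'=-12\Omega\langle u\rangle q\tilde q[\sqrt q]^2+2q\tilde q[D](\tilde v[u]-\tilde u[v]).$$

If $\tilde u\ge0$, then $-\langle u\rangle\le|[\psi]|/2$, and so

$$N'\le\Omega|[\psi]|N+\sqrt{q\tilde q}\,|\tilde\psi|\,|[D]|.\tag{18}$$

*A reference trajectory.* As in inverse engineering [7], a prescribed function $q(t)$ determines a solution of (7). Set

$$y=-q'/q,\qquad u=\varepsilon y,\qquad v=\sqrt{1-q-\varepsilon^2y^2}.$$

Provided $v>0$, these solve (7) with the detuning $\Omega A(q)$, where

$$A(q)=v-\frac{q/2-\varepsilon^2y'}{v}.\tag{19}$$

We first solve $A(q)=d-s$ approximately, in the form

$$q=1-\sigma^2+\sigma^2(1-\sigma)Z(\sigma)=(1-\sigma)Q,\qquad Q=1+\sigma+\sigma^2Z.$$

Then $y=\sigma^2Y$ and $v=\sigma V$, with

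$$Y=\frac{2-(2-3\sigma)Z-\sigma(1-\sigma)Z_\sigma}{Q},\qquad V^2=1-(1-\sigma)Z-\varepsilon^2\sigma^2Y^2.$$

The quantity that must vanish is

$$\Phi\equiv v(d-s-A)=\tfrac12q-\sigma^2V^2+d\sigma V-(1-\sigma)V-\varepsilon^2y'.$$

At $\sigma=1$ we have $Y=1$, $V=d$ and $y'=0$, whatever $Z$ is. Hence $\Phi=0$ there. This is the step that requires $d^2=1-\varepsilon^2$. It follows that

$$\frac{\Phi}{1-\sigma}=\Psi_0(\sigma,Z)+\varepsilon^2\Psi_1(\sigma,Z,Z_\sigma,Z_{\sigma\sigma},\varepsilon^2),$$

with $\Psi_0$ and $\Psi_1$ analytic wherever $Q$ and $V$ are positive. Also $\Psi_1=0$ at $\sigma=0$, since $\Phi$ does not depend on $\varepsilon$ there.

For $\varepsilon=0$ and $T=\sigma V$, the equation $\Phi=0$ reads $2sT=(1-T)(1+3T)$. This is the limit solution of Ref. [1] at $\Omega=\Delta$. Equivalently,

$$\sigma=\frac{2T}{1+4T-3T^2},$$

which is an analytic diffeomorphism of $[0,1]$. On this solution $V=(1+4T-3T^2)/2$, and $Z_0=(1-V^2)/(1-\sigma)$ is analytic. The four functions

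$$V,\qquad Q=\frac{1-T^2}{1-\sigma},\qquad Y=\frac{2VT_\sigma}{Q},\qquad \frac{\partial\Psi_0}{\partial Z}=\frac{1+3T^2}{4V^2}$$

are strictly positive on the closed interval $[0,1]$.

We can therefore use the implicit function theorem to iterate

$$\Psi_0(\sigma,Z_{n+1})=-\varepsilon^2\Psi_1\big|_{Z_n},$$

following Neishtadt's method for exponential estimates [11]. Start in a complex neighbourhood of $[0,1]$ of small fixed width $r$, where $Z_1-Z_0=O(\varepsilon^2)$. At each step reduce the width by $M\varepsilon$, with $M$ a large constant.

By Cauchy's estimate, the first two derivatives of $Z_n-Z_{n-1}$ on the smaller domain are at most $2(M\varepsilon)^{-2}$ times its supremum on the larger one. Each step thus multiplies the difference by at most $C/M^2\le1/2$. The accumulated changes of the derivatives are $O(M^{-2})$, so the iterates remain in the domain of analyticity.

After $n=\lfloor r/(2M\varepsilon)\rfloor$ steps we have $Z_n=Z_0+O(\varepsilon^2)$ on a neighbourhood of fixed width. The residual $\varepsilon^2(\Psi_1|_{Z_n}-\Psi_1|_{Z_{n-1}})$ is $O(2^{-n})$ and vanishes at $\sigma=0$, so it may be divided by $v=\sigma V$. The corresponding real function $q_r$ satisfies, for some $c_1>0$ and uniformly on $0<\sigma<1$,

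$$A(q_r)=d-s+O(b_0^2),\qquad b_0=e^{-c_1/\varepsilon}.\tag{20}$$

*Shifting the final detuning.* Let $|b|\le b_0$ and $\tau=b_0^{3/5}$. Define $t_1$ by $1-\sigma(t_1)=\tau$. For $t\le t_1$ take

$$\tilde q=q_r+b\sigma^3\zeta(\sigma)=q_r(1+w),$$

with $\zeta$ analytic and bounded. The function $w$ and its first two time derivatives are $O(b_0\sigma^3/(1-\sigma))$. Also $\tilde y=y_r-(\ln(1+w))'$ and $\tilde v/v_r=1+O(b_0\sigma/(1-\sigma))$. Expanding (19) gives

$$A(\tilde q)=A(q_r)+bL\zeta+O\!\left(b_0^2/(1-\sigma)^2\right),$$

where, with all coefficients evaluated on $q_r$,

$$vL\zeta=-\tfrac12(2+\kappa)\sigma^3\zeta-\varepsilon^2\kappa yh+\varepsilon^2(h'-yh),$$

$$\kappa=\frac{q/2-\varepsilon^2y'}{v^2},\qquad h=-\left(\frac{\sigma^3\zeta}{q}\right)'.$$

The operator $L$ is regular at both ends of $[0,1]$. Indeed, $h=k(\sigma)/(1-\sigma)$ with $k$ analytic and divisible by $\sigma^3$, while $\sigma^2\kappa/(1-\sigma)$ is analytic. Moreover,

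$$h'-yh=\sigma k_\sigma+\frac{(\sigma-y)k}{1-\sigma}$$

is analytic because $y=1$ at $\sigma=1$. Thus $L=-G+\varepsilon^2L_1$. Here $G=(1+3T^2)/(4V^3)>0$ is evaluated at $\varepsilon=0$, and $L_1$ is a second-order operator with uniformly bounded analytic coefficients. The choice

$$\zeta=-1/G-\varepsilon^2G^{-1}L_1(1/G)$$

gives $L\zeta=1+O(\varepsilon^4)$ and $\zeta(1)=-1+O(\varepsilon^2)$.

We have constructed, for $t\le t_1$, an exact solution $\tilde\psi$ whose detuning $\tilde D=\Omega A(\tilde q)$ satisfies

$$|[D]|\le C\Omega\left(\varepsilon^4b_0+\frac{b_0^2}{(1-\sigma)^2}\right).\tag{21}$$

It has $\tilde u>0$ and $|\tilde\psi|\le C\sigma$, and $\tilde q/(1-\sigma)$ lies between two positive constants.

*Comparison with the true solution.* By (10), $N\to0$ as $t\to-\infty$, and $|[\psi]|$ is integrable there. Consider times $t\le t_1$ up to which

$$\tfrac12\le q/\tilde q\le2,\qquad \Omega\int_{-\infty}^t|[\psi]|\,dt\le1.$$

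Integrating (18) with $dt=d\sigma/(\sigma(1-\sigma))$ and using (21) gives

$$N\le C\sigma\,\Omega\left(\varepsilon^4b_0+b_0^2/\tau\right)\le C\sigma\varepsilon^3b_0.\tag{22}$$

Both $|[\psi]|$ and $|[\sqrt q]|$ are at most $CN/(1-\sigma)$. Consequently,

$$q/\tilde q=1+O(b_0^{1/10}),\qquad \Omega\int_{-\infty}^t|[\psi]|\,dt=O(b_0^{2/5}).$$

These improve the two assumed inequalities, so all the estimates hold up to $t_1$.

At $t_1$ write

$$E=q(\Omega\tilde v-\tilde D)+\Omega q[v]-q[D].$$

The last two terms are $O(\varepsilon^2b_0)$ by (21) and (22). In the first, Eq. (19) gives $\Omega\tilde v-\tilde D=\Omega(\tilde q/2-\varepsilon^2\tilde y')/\tilde v$. At $t_1$ we have $\tilde v=1+O(\varepsilon^2)$, $y_r'=O(\tau)$ and $w''=w+O(b_0)$. Hence

$$\tilde q\tilde y'=-b\zeta(1)+O(\tau^2),\qquad E(t_1)=-\varepsilon b+O(\varepsilon^2b_0).$$

It remains to bound the change of $E$ after $t_1$. As long as $|E|\le b_0$, at any moment with $q\ge\tau$ we have $v=\varepsilon(D+E/q)=d+O(b_0^{2/5})$. At such moments

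$$|q'/q|=\Omega|u|\le\Omega\sqrt{1-v^2}\le1.1.$$

Therefore $q\le C\tau e^{1.1(t-t_1)}$. Since $q\le q^{5/6}$ and $x\le C\Omega\tau e^{-(t-t_1)}$, the energy changes by at most

$$\int xq\,dt\le C\Omega\tau^{11/6}=C\Omega b_0^{11/10}.$$

Thus $|E|$ never reaches $b_0$, and

$$E_\infty=-\varepsilon b+O(\varepsilon^2b_0)\qquad(|b|\le b_0).\tag{23}$$

Now fix a large $\Delta$, so that $b=(\Delta-\sqrt{\Omega^2-1})/\Omega$. There are couplings $\Delta<\Omega_-<\Omega_+$ at which $b=b_0$ and $b=-b_0$, respectively. They satisfy $\Omega_\pm^2=\Delta^2+1+O(\Delta^2e^{-c_1\Delta})$. By (23), $E_\infty(\Omega_-)<0<E_\infty(\Omega_+)$. Section 3 then gives complete conversion at a coupling between them. This proves (III), with any $c<c_1$.

The closed-form value $2U_0^2=\Delta^2+a^2$ can also be used without the exponentially small correction. It corresponds to $b=0$, where $q(t_1)=O(\tau)$ is exponentially small. At late times, (23) shows that either $q\le\sqrt{b_0}$ or $v\ge d-\sqrt{b_0}$. Since $q\le1-v^2$,

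$$\liminf_{t\to\infty}\,2p\ \ge\ \frac{\Delta^2}{\Delta^2+a^2}-O\!\left(e^{-c_1\Delta/2a}\right).\tag{24}$$

## 6. Summary

We have studied molecule formation by a constant field whose detuning is swept monotonically to a finite value. The energy measured from the molecular state decreases during the sweep, and a suitable coupling brings it exactly to the separatrix. The trajectory then converges to the molecular state. This occurs for every sweep of the class considered that crosses the resonance, and with elastic collisions under conditions (12).

For the first Nikitin model, the optimal final probability is thus 1/2 for every final detuning and sweep rate. This is twice the optimum of Ref. [1] and is the largest value allowed by particle conservation. The optimal couplings lie in the window (3). For fast sweeps $2U_0^2\simeq4a\Delta/\pi$. For slow sweeps $2U_0^2=\Delta^2+a^2$ locates an optimal coupling to all orders in $a/\Delta$.

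We have proved uniqueness of the optimal coupling only for fast sweeps, and we have not computed the constant $c$. The conversion is complete in the limit $t\to\infty$ of the lossless mean-field model. Because the molecular state is a saddle, exact convergence requires a tuned coupling. Neighbouring couplings give a mean yield that tends to the optimum, and the closed-form coupling gives the yield (24).
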